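\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ag}{\mathscr{A}_g}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HT}{\operatorname{HT}}

\title{Cohomological invariants of principally polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over an algebraically closed field of characteristic zero the stack $\Ag$ has non-constant cohomological invariants modulo every prime $p$ if $g\neq 1,2,4,6,8$, and that at least $g^{(1/4-o(1))g^2}$ of them are independent, uniformly in $p$. For $p=2$ and all $g$, and for all $p$ and odd $g\geq 3$, we construct an invariant of degree $\dim\Ag$ in every characteristic other than $p$. In characteristic zero we determine all invariants for $g\leq 5$ and $p$ large.
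\end{abstract}

\noindent Mathematics Subject Classification: 14K10, 14F20 (primary), 14D23, 11F46 (secondary).

\noindent Keywords and Phrases: cohomological invariants, abelian variety, moduli stack, theta series.

\section*{Introduction}

\emph{Notation}: $k_0$ is an algebraically closed field and $p$ is a prime invertible in it. We fix compatible $p^n$-th roots of unity and suppress Tate twists. Cohomology of schemes and stacks is \'etale, with coefficients $\Z/p$ unless others are displayed. The stack of principally polarized abelian varieties of dimension $g\geq 1$ is $\Ag$, and $N=g(g+1)/2$ is its dimension.

\medskip

A cohomological invariant of degree $d$ of a smooth stack $\mathscr{M}$ attaches a class in $\HH^d(F)$ to each object of $\mathscr{M}$ over a field $F/k_0$, compatibly with field extensions and specialization. These invariants form a graded ring $\Inv^\bullet(\mathscr{M})$. The notion is due to Pirisi \cite{Pir}, and extends Serre's invariants of algebraic groups \cite{GMS}.

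For hyperelliptic curves the invariants are well understood, by work of Pirisi in even genus and genus three \cite{Pir2,Pir3} and of Di Lorenzo in odd genus \cite{DL1}. Much less is known for $\Ag$. The case $g=1$ is in \cite{Pir}. Di Lorenzo and Pirisi computed the Brauer group of $\mathscr{A}_3$ \cite{DLP2}, and Di Lorenzo found mod $2$ invariants of $\mathscr{A}_3$ in degrees $2,3,4,6$ \cite{DL2}. These arguments use rational parametrizations, which do not exist for large $g$. Jaramillo Puentes and Pirisi \cite{JP} obtained a mod $2$ invariant of $\Ag$ for every $g\geq3$ over $\R$, but their proof that it is nonzero depends on powers of the symbol $\{-1\}$. We know of no non-constant invariant of $\Ag$ in the literature for $g\geq 4$ over an algebraically closed field.

Our first result holds in any characteristic. It is stated in terms of Mumford's abelian variety, the analogue of the Tate curve over $k_0((q_1))\cdots((q_N))$.

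\begin{theorem}\label{top}
If $p=2$, or if $g\geq 3$ is odd, then $\Inv^N(\Ag)\neq 0$. If $p=2$ or $g\equiv 3 \pmod 4$, there is an invariant whose value on Mumford's abelian variety is the symbol $\{q_1,\ldots,q_N\}$.
\end{theorem}

In characteristic zero there are many more invariants, and some have degree linear in $g$. Let $a(m)$ be the number of partitions of $m$ with parts in $\{4,6,7,9,10,12,15\}$. It is positive for all $m\geq 6$.

\begin{theorem}\label{many}
Let $k_0$ have characteristic zero, and let $p$ be any prime.
\begin{enumerate}
\item For $g\geq 9$ we have $\dim\Inv^{4g-6}(\Ag)\geq a(g-3)>0$.
\item There is a constant $c$, independent of $g$ and $p$, such that
$$\log\dim\Inv^\bullet(\Ag)\geq \tfrac14 g^2\log g-cg^2 .$$
\end{enumerate}
\end{theorem}

So in characteristic zero $\Ag$ has non-constant invariants modulo every prime whenever $g\neq 1,2,4,6,8$. The first three exceptions are necessary.

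\begin{theorem}\label{small}
Let $k_0$ have characteristic zero. For all but finitely many $p$, the invariants of $\Ag$ are constant if $g=1,2,4$, and have a basis consisting of $1$ and one invariant of degree $N$ if $g=3,5$.
\end{theorem}

These results fall short of a computation of $\Inv^\bullet(\Ag)$ in general, and we do not know whether this ring is finite for large $g$. For odd $p$, the existence of non-constant invariants is left open when $g=6,8$, and for even $g\geq 4$ in positive characteristic.

The invariants of Theorem \ref{top} come from a component of the real locus of $\Ag$ and from an Eisenstein series. The first is a generalized modular symbol in the sense of Ash and Borel \cite{AB}. The second reflects the top-weight rational cohomology of $\Ag$ in degree $N$ for odd $g$, for which see Brown \cite{Br}.

The invariants of Theorem \ref{many} come from holomorphic forms. We construct these by theta series, following Freitag and Weissauer \cite{Fr,We1}, and use triality for the lattice $E_8$ as in \cite{CL}. Bloch and Esnault \cite{BE} discovered that holomorphic forms can keep mod $p$ classes alive at the generic point, assuming good ordinary reduction. Farb, Kisin and Wolfson \cite{FKW} proved this for $d$-forms assuming unramified good reduction and $p>d+2$. Their theorem would suffice here when $p$ is large compared to $g$, but not when $p$ is fixed and $g$ grows. We avoid any condition on $p$ by working with coefficients $\Z/p^n$ for large $n$, and returning to $\Z/p$ only at the level of invariants. Related work on restriction to the generic point is due to Caro and D'Addezio \cite{CD}, who also cite work in preparation of Esnault, Kisin and Petrov; we claim no priority for the $p$-adic statement, Proposition \ref{HT}.

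\section{Some classes that survive at the generic point}

Let $\mathscr{M}=[Y/G]$ be a smooth quotient stack. Its invariants are the equivariant Chow group with coefficients $A^0_G(Y,\HH^\bullet)$ \cite[2.10]{Pir2}. For a smooth variety $Y$, the group $A^0(Y,\HH^\bullet)$ consists of the classes in $\HH^\bullet(k_0(Y))$ with zero residue along every divisor of $Y$.

Invariants with coefficients in $\Z/p^n$ are defined in the same way \cite{DLP1}. Each class in $\HH^d(\mathscr{M},\Z/p^n)$ gives one, by pullback to the points of $\mathscr{M}$. The next lemma is a familiar consequence of the norm residue theorem; compare \cite{CTV}.

\begin{lemma}\label{divide}
Let $\xi$ be an object of $\mathscr{M}$ over a field $F$. If the image of $\xi^*:\HH^d(\mathscr{M},\Z/p^n)\to\HH^d(F,\Z/p^n)$ has a subgroup that surjects onto $\F_p^r$, then $\dim\Inv^d(\mathscr{M})\geq r$.
\end{lemma}

\begin{proof}
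For any field $F'/k_0$ the ring $\HH^\bullet(F',\Z/p^m)$ is generated by symbols \cite{Vo}. So the reduction maps between these rings are surjective, and the maps induced by the inclusions $\Z/p^m\subset\Z/p^n$ are injective. It follows that $\HH^d(F',\Z/p)$ is the $p$-torsion subgroup of $\HH^d(F',\Z/p^n)$. This identification commutes with extension and specialization. Hence $\Inv^d(\mathscr{M})$ is the $p$-torsion subgroup of $\Inv^d(\mathscr{M},\Z/p^n)$.

By hypothesis the latter group contains a finite subgroup $B$ with $\dim B/pB\geq r$. The $p$-torsion subgroup of $B$ has the same dimension as $B/pB$.
\end{proof}

Now let $X$ be a smooth connected projective variety over $\overline{\Q}$, and fix an embedding $\overline{\Q}\subset\C_p$. Let $\nu$ be the map from the pro-\'etale site to the \'etale site of the adic space $X^{\mathrm{ad}}$ over $\C_p$. Then $R^d\nu_*\widehat{\mathcal{O}}=\Omega^d$, and we get a functorial map
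$$\HT:\HH^d(X,\Z_p)\longrightarrow\HH^d(X^{\mathrm{ad}},\widehat{\mathcal{O}})\longrightarrow\HH^0(X_{\C_p},\Omega^d).$$
Its $\C_p$-linear extension is the edge map of the Hodge--Tate spectral sequence. That sequence degenerates, so the image of $\HT$ spans $\HH^0(X_{\C_p},\Omega^d)$; see \cite[\S3]{Sch2} and \cite{Sch1}.

\begin{proposition}\label{HT}
Let $M\subset\HH^d(X,\Z_p)$ be a submodule, and let $s$ be the dimension of the $\C_p$-span of $\HT(M)$. For $n$ large, the image of $M$ in $\HH^d(k_0(X),\Z/p^n)$ surjects onto $\F_p^s$, for every $k_0\supset\overline{\Q}$.
\end{proposition}

\begin{proof}
The field $k_0$ is a union of smooth $\overline{\Q}$-algebras. Specializing at their $\overline{\Q}$-points shows that $\HH^d(\overline{\Q}(X),\Z/p^n)$ injects into $\HH^d(k_0(X),\Z/p^n)$. So the image in question does not depend on $k_0$, and we may take $k_0=\C_p$.

Let $m=\dim X$. The space $X^{\mathrm{ad}}$ contains a closed polydisc as an open subspace, and hence an open affinoid $V=\operatorname{Spa}(R[1/p],R)$ with
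$$R=\mathcal{O}_{\C_p}\langle T_1^{\pm1},\ldots,T_m^{\pm1}\rangle .$$
For $f\in R$ of Gauss norm $1$, put $R_f=R\langle 1/f\rangle$ and $V_f=\{|f|=1\}\subset V$. Adjoining all $p$-power roots of the $T_i$ to $R_f$ and completing gives a ring $\widetilde{R}_f$ with an action of $\Delta=\Z_p^m$. We use Faltings' local computation, in the following form \cite[4.10, 5.5 and the proof of 5.6]{Sch1}.
\begin{itemize}
\item The natural maps
$$\HH^d(\Delta,\widetilde{R}_f)\to\HH^d(V_f,\widehat{\mathcal{O}}^+),\qquad
\HH^d(\Delta,\widetilde{R}_f/p^n)\to\HH^d(V_f,\widehat{\mathcal{O}}^+/p^n)$$
are almost isomorphisms. In particular $p$ kills their kernels and cokernels.
\item Discarding the monomials with non-integral exponents is a $\Delta$-equivariant projection $\widetilde{R}_f\to R_f$. It induces an isomorphism on continuous $\Delta$-cohomology after inverting $p$.
\end{itemize}
If $\varphi:A\to B$ is a homomorphism whose kernel and cokernel are killed by $p$, define $\psi:B\to A$ by $\psi(b)=pa$ whenever $\varphi(a)=pb$. This is well defined and natural in $\varphi$, and it is an isomorphism after inverting $p$. Apply this to the maps above and then project. Since $\HH^d(\Delta,R_f)=R_f^e$ with $e=\binom{m}{d}$, and likewise modulo $p^n$, we obtain a commutative square
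$$\begin{array}{ccc}
\HH^d(X,\Z_p)&\xrightarrow{\ h\ }&R^e\\[2pt]
\downarrow&&\downarrow\\[2pt]
\HH^d(V_f,\Z/p^n)&\longrightarrow&(R_f/p^n)^e .
\end{array}$$
The map $h$ is $\Z_p$-linear and does not depend on $f$ or $n$. The restriction of $\HT(x)$ to $V$ is a $\C_p$-linear function of $h(x)$, and a global form is determined by its restriction to $V$. So $h(M)$ is a finitely generated free $\Z_p$-module of rank at least $s$.

Suppose that $x\in M$ vanishes in $\HH^d(\C_p(X),\Z/p^n)$. Then it vanishes modulo $p^n$ outside a proper closed subset of $X$. The intersection of that subset with $V$ lies in the zero set of some $f$ of Gauss norm $1$, so $x$ vanishes in $\HH^d(V_f,\Z/p^n)$. The map $R/p^n\to R_f/p^n=(R/p^n)[1/f]$ is injective, because the Gauss norm is multiplicative. Therefore $h(x)\in p^nR^e$.

The set $h(M)\smallsetminus p\,h(M)$ is compact and does not contain $0$, so it misses $p^nR^e$ for $n$ large. For such $n$, the surjection $M\to h(M)/p\,h(M)$ factors through the image of $M$ in $\HH^d(\C_p(X),\Z/p^n)$.
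\end{proof}

\section{Preliminaries}

We collect what we need about the boundary of $\Ag$ and about its differential forms.

Over $\C$ we have $\Ag=[\mathfrak{H}/\Gamma]$, where $\mathfrak{H}$ is the Siegel upper half space and $\Gamma=\Sp_{2g}(\Z)$. Thus $\HH^\bullet(\Ag,\Z/p^n)=\HH^\bullet(\Gamma,\Z/p^n)$. The group $U\simeq\Z^N$ of integral symmetric matrices embeds in $\Gamma$ as the translations of $\mathfrak{H}$. Let $[U]\in\HH_N(\Gamma,\Z)$ be the image of its fundamental class. For any positive definite matrix $y$ it is represented by the compact torus $(U_\R+iy)/U$.

We use the toroidal compactifications of \cite[Ch.~IV]{FC}. Fix a smooth projective $\GL_g(\Z)$-admissible decomposition $\Sigma$ of the cone of positive semidefinite matrices in $U_\R$ with rational radical. We take it fine enough that the boundary has strict normal crossings at level $3$.

A cone of dimension $N$ in $\Sigma$ determines a basis $s_1,\ldots,s_N$ of the dual of $U$. Mumford's construction gives a principally polarized abelian scheme over $\Z[[q_1,\ldots,q_N]][1/q_1\cdots q_N]$. Over $\C$ it is the family $\C^g/(\Z^g+\tau\Z^g)$, with $q_j=\exp(2\pi i s_j(\tau))$. We call its fibre over
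$$F_{k_0}=k_0((q_1))\cdots((q_N))$$
\emph{Mumford's abelian variety}. The group $\HH^N(F_{k_0},\Z/p^n)$ is free of rank one over $\Z/p^n$, generated by $\{q_1,\ldots,q_N\}$. So evaluation defines a map
$$\rho_{k_0}:\HH^N(\Ag,\Z/p^n)\to\Z/p^n .$$

\begin{lemma}\label{cusp}
For every $c\in\HH^N(\Gamma,\Z/p^n)$, the element $\langle c,[U]\rangle$ lies in the image of $\rho_{k_0}$.
\end{lemma}

\begin{proof}
Over $\C$, the comparison of \'etale and singular cohomology on the punctured polydisc with coordinates $q_j$ gives $\rho_\C(c)=\pm\langle c,[U]\rangle$. It remains to see that the image of $\rho_{k_0}$ is independent of $k_0$. Extending an algebraically closed field does not change it.

Let $k_0$ have positive characteristic, let $W$ be its ring of Witt vectors, and let $K$ be an algebraic closure of the fraction field of $W$. With coefficients $\Z/p^n$ we have a commutative diagram
$$\begin{array}{ccccc}
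\HH^N(\mathscr{A}_{g,k_0})&\leftarrow&\HH^N(\mathscr{A}_{g,W})&\rightarrow&\HH^N(\mathscr{A}_{g,K})\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\HH^N(F_{k_0})&\leftarrow&\HH^N(W[[q_1,\ldots,q_N]][1/q_1\cdots q_N])&\rightarrow&\HH^N(F_K).
\end{array}$$
By purity, each group in the bottom row is freely generated by $\{q_1,\ldots,q_N\}$.

Choose a level at least $3$ that is invertible in $W$. The corresponding Galois cover of $\mathscr{A}_{g,W}$ is the complement of a relative normal crossings divisor in a smooth proper $W$-scheme \cite[IV.6.7, V.5.8]{FC}. Its cohomology therefore agrees with that of both geometric fibres \cite{Il}. By the Hochschild--Serre spectral sequence, the maps in the top row are isomorphisms as well.
\end{proof}

We turn to differential forms. Let $e_1,\ldots,e_g$ be the standard basis of $\C^g$, and identify $d\tau_{ij}$ with $e_ie_j$. Then a $\Gamma$-invariant holomorphic $d$-form on $\mathfrak{H}$ is the same thing as a modular form with values in the representation $\bigwedge^d\Sym^2\C^g$ of $\GL_g(\C)$.

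Let $r$ be a positive multiple of $4$ with $2r\leq g$, and put
$$d=rg-\tfrac12r(r-1),\qquad m=g+1-r .$$
Note that $d<N$. The wedge of the $d$ monomials $e_ie_j$ with $i\leq r$ and $i\leq j$ is a highest weight vector. Its weight has $r$ entries $g+1$ followed by $g-r$ entries $r$. So it generates a subrepresentation $E\otimes\det^r$, where $E$ is the irreducible polynomial representation whose diagram has $r$ rows of length $m$.

Let $L$ be a positive definite even unimodular lattice of rank $2r$. Let $\mathcal{H}(L)$ be the space of $\GL_g(\C)$-equivariant pluriharmonic polynomial maps $P:L_\C^g\to E$. We need two standard facts.
\begin{itemize}
\item The representation $\mathcal{H}(L)$ of $\mathrm{O}(L_\C)$ is induced from the irreducible representation of $\mathrm{SO}(L_\C)$ of highest weight $(m,\ldots,m)$ \cite{KV}.
\item Let $Q(x)$ be the Gram matrix of $x\in L^g$. For $P\in\mathcal{H}(L)$, the series
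$$\theta_{L,P}(\tau)=\sum_{x\in L^g}P(x)\exp\bigl(\pi i\operatorname{tr}(Q(x)\tau)\bigr)$$
is a modular form for $\Gamma$ with values in $E\otimes\det^r$ \cite[Ch.~II]{Fr}. It is thus an invariant $d$-form.
\end{itemize}

\begin{lemma}\label{theta}
The space of $\Gamma$-invariant holomorphic $d$-forms on $\mathfrak{H}$ has dimension at least $\sum_L\dim\mathcal{H}(L)^{\mathrm{O}(L)}$, the sum being over the isometry classes of such lattices.
\end{lemma}

\begin{proof}
Suppose that $\sum_L\theta_{L,P_L}=0$, with each $P_L$ invariant under $\mathrm{O}(L)$. As $g\geq 2r$, we can choose a tuple $x\in L^g$ that generates $L$. A tuple in $L'^g$ with Gram matrix $Q(x)$ defines an isometric embedding $L\to L'$, which is bijective because $L$ is unimodular. So the Fourier coefficient at $Q(x)$ is $|\mathrm{O}(L)|\,P_L(x)$, and $P_L(x)=0$. The $\GL_g(\C)$-orbit of $x$ is dense in $L_\C^g$, hence $P_L=0$.
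\end{proof}

\begin{lemma}\label{E8}
For $r=4$ we have $\dim\mathcal{H}(E_8)^{\mathrm{O}(E_8)}\geq a(m)$.
\end{lemma}

\begin{proof}
The group $\mathrm{O}(E_8)$ is the Weyl group $W(E_8)$; let $W^+$ be its rotation subgroup. By the description of $\mathcal{H}(E_8)$ as an induced representation, we must count the $W^+$-invariants in the representation of highest weight $(m,m,m,\pm m)$, for either sign. This representation is the space of harmonic polynomials of degree $2m$ on a half-spin representation.

Realize $E_8$, up to scale, as Coxeter's order in the real octonions $\mathbb{O}$. The roots are its $240$ units. The group $\mathrm{Spin}(8)$ consists of the triples $(t_1,t_2,t_3)\in\mathrm{SO}(\mathbb{O})^3$ with $t_1(xy)=t_2(x)t_3(y)$. The three projections are the vector representation and the two half-spin representations \cite{CS}.

The reflection in a unit $u$ is $s_u(x)=-u\bar{x}u$. So $W^+$ is generated by the maps $s_us_1:x\mapsto uxu$. By the Moufang identity $u(xy)u=(ux)(yu)$, such a map lifts to a triple with $t_2(x)=ux$. This $t_2$ preserves the order, so it lies in $W(E_8)$. Hence every $W(E_8)$-invariant harmonic polynomial of degree $2m$ on the second copy of $\mathbb{O}$ is a $W^+$-invariant vector.

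The basic invariants of $W(E_8)$ have degrees $2,8,12,14,18,20,24,30$. Passing to harmonic polynomials removes the first one, which leaves dimension $a(m)$ in degree $2m$.
\end{proof}

\section{The invariants of $\Ag$}

The proofs of the three theorems are organized as follows.
\begin{enumerate}
\item Propositions \ref{real} and \ref{eis} give classes of degree $N$ that do not vanish on $[U]$. This proves Theorem \ref{top}.
\item Proposition \ref{forms} turns invariant differential forms into cohomological invariants. Together with the theta series above, this proves Theorem \ref{many}.
\item Lemmas \ref{strata} and \ref{walls} show that for $g\leq5$ and $p$ large an invariant is determined by one alternating form on $U/pU$. This proves Theorem \ref{small}.
\end{enumerate}

\begin{proposition}\label{real}
Let $\Lambda=\Z$ if $g\equiv3\pmod4$, and $\Lambda=\Z/2$ otherwise. There is a class $c\in\HH^N(\Gamma,\Lambda)$ with $\langle c,[U]\rangle=1$.
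\end{proposition}

\begin{proof}
Let $\iota(\tau)=-\bar\tau$, and let $P=\{iy: y>0\}$ be its fixed locus, a connected closed submanifold of $\mathfrak{H}$ of real codimension $N$. Put $s=\operatorname{diag}(-1_g,1_g)$. For $\gamma\in\Gamma$, the translate $\gamma P$ is the fixed locus of
\begin{equation}\label{inv}
\gamma\iota\gamma^{-1}:\tau\mapsto(A\bar\tau+B)(C\bar\tau+D)^{-1},\qquad
\begin{pmatrix}A&B\\C&D\end{pmatrix}=\gamma s\gamma^{-1}\equiv1\pmod 2 .
\end{equation}
The group generated by $\Gamma$ and $\iota$ acts properly discontinuously, so the translates of $P$ form a locally finite family.

An antiholomorphic map that fixes $P$ pointwise equals $\iota$. So if $\gamma P=P$ then $\gamma s\gamma^{-1}=\pm s$, and $\gamma$ is block diagonal or block antidiagonal. The action of the stabilizer on $P$ is therefore generated by the maps $y\mapsto ayA^t$ with $a=A\in\GL_g(\Z)$, and by $y\mapsto y^{-1}$. These multiply the orientation by $\det(A)^{g+1}$ and $(-1)^N$. Both signs are positive when $g\equiv3\pmod4$.

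Thus the disjoint union of the translates of $P$ maps to $\mathfrak{H}$ by a proper equivariant immersion with an invariant $\Lambda$-coorientation. Let $c\in\HH^N_\Gamma(\mathfrak{H},\Lambda)=\HH^N(\Gamma,\Lambda)$ be its Poincar\'e dual. Then $\langle c,[U]\rangle$ is the intersection number, in $\mathfrak{H}/U$, of this immersed manifold with the torus $(U_\R+iy)/U$.

Choose $y$ with all eigenvalues greater than $1$ and with stabilizer $\{\pm1\}$ in $\GL_g(\Z)$. Suppose that the involution (\ref{inv}) fixes a point $x+iy$. The transformation rule for the imaginary part gives
$$y^{-1}=(Cx+D)\,y^{-1}(Cx+D)^t+CyC^t .$$
Hence $CC^t\leq CyC^t\leq y^{-1}<1$ as symmetric matrices. Since $C$ is integral, $C=0$. Then $D\in\GL_g(\Z)$ preserves $y^{-1}$, so $D=\pm1$ and $A=-D$. As $B$ is even, the involution is $\tau\mapsto-\bar\tau+2u$ for some $u\in U$, and $\gamma P=u+P$.

So the translates of $P$ that meet $U_\R+iy$ form a single $U$-orbit, and each meets it transversally in one point. The intersection number is $\pm1$, and we change the sign of $c$ if necessary.
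\end{proof}

\begin{proposition}\label{eis}
If $g\geq3$ is odd, there is a class $c\in\HH^N(\Gamma,\Z)$ with $\langle c,[U]\rangle\neq0$.
\end{proposition}

\begin{proof}
For every even $k>(g+3)/2$, the Siegel Eisenstein series of weight $k$, defined by Hecke summation, is a holomorphic modular form for $\Gamma$ with constant term $1$ \cite{Sh,We2}. This applies to $k=g+1$. Multiplying this series by $\bigwedge_{i\leq j}d\tau_{ij}$ gives a closed invariant $N$-form. Its integral over $(U_\R+iy)/U$ is the constant term, up to sign. So $[U]$ has infinite order in the finitely generated group $\HH_N(\Gamma,\Z)$, and some integral class does not vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
If $p=2$ or $g\equiv3\pmod 4$, reduce the class of Proposition \ref{real} modulo $p$. By Lemma \ref{cusp}, some class in $\HH^N(\Ag,\Z/p)$ takes the value $\{q_1,\ldots,q_N\}$ on Mumford's abelian variety.

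If $g\geq3$ is odd, take $c$ as in Proposition \ref{eis}, and $n$ such that $p^n$ does not divide $\langle c,[U]\rangle$. By Lemma \ref{cusp} the map $\rho_{k_0}$ is nonzero, and Lemma \ref{divide} gives $\Inv^N(\Ag)\neq0$.
\end{proof}

From now on $k_0$ has characteristic zero. Let $Y\to\Ag$ be the torsor of symplectic level $3$ structures, with group $G=\Sp_{2g}(\Z/3)$. Let $X\supset Y$ be the compactification given by $\Sigma$. It is a smooth connected projective $G$-variety defined over $\overline{\Q}$.

\begin{proposition}\label{forms}
Let $g\geq2$ and $d<N$. For every $p$, the dimension of $\Inv^d(\Ag)$ is at least the dimension of the space of $\Gamma$-invariant holomorphic $d$-forms on $\mathfrak{H}$.
\end{proposition}

\begin{proof}
By a theorem of Freitag and Pommerening \cite{FP}, holomorphic forms of degree less than $N$ on $Y_\C$ extend to $X_\C$. So the invariant forms are the elements of $\HH^0(X_\C,\Omega^d)^G$. Let $s$ be the dimension of this space.

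Let $M$ be the image of the operator $\sum_{\gamma\in G}\gamma^*$ on $\HH^d(X,\Z_p)$. The map $\HT$ is $G$-equivariant and its image spans all $d$-forms, so $\HT(M)$ spans the $G$-invariant ones. By Proposition \ref{HT}, for $n$ large the image of $M$ in $\HH^d(k_0(Y),\Z/p^n)$ surjects onto $\F_p^s$.

For the covering $\pi:Y\to\Ag$ we have $\pi^*\pi_*=\sum_\gamma\gamma^*$. So this image consists of classes pulled back from $\HH^d(\Ag,\Z/p^n)$. Now apply Lemma \ref{divide} to the generic point of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Take $r=4$, so that $d=4g-6$ and $m=g-3$. The first assertion follows from Proposition \ref{forms} and Lemmas \ref{theta} and \ref{E8}.

For the second we may assume that $g$ is large. Let $r$ be the largest multiple of $4$ with $2r\leq g$. The even unimodular lattices of rank $2r$ have mass
$$\mu=\sum_L\frac1{|\mathrm{O}(L)|}=\frac{|B_r|}{2r}\prod_{j=1}^{r-1}\frac{|B_{2j}|}{4j},$$
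by the Minkowski--Siegel formula. The Bernoulli numbers satisfy $\log|B_{2j}|=2j\log j+O(j)$, so
$$\log\mu=r^2\log r+O(r^2)=\tfrac14g^2\log g+O(g^2).$$
Bannai \cite{Ba} proved that the share of the mass coming from lattices with $\mathrm{O}(L)\neq\{\pm1\}$ tends to zero as the rank grows. So for $g$ large there are at least $\mu$ classes with $\mathrm{O}(L)=\{\pm1\}$. The element $-1$ acts on $\mathcal{H}(L)\neq0$ by $(-1)^{rm}=1$. Each of these lattices therefore contributes to the sum in Lemma \ref{theta}, and Proposition \ref{forms} concludes the proof.
\end{proof}

It remains to bound the invariants from above for small $g$. By a \emph{stratum} we mean an irreducible component $Z$ of an intersection of boundary divisors of $X$, including $X$ itself. Let $G_Z\subset G$ be the subgroup that preserves $Z$ and each boundary divisor containing $Z$.

If $Z$ has codimension $j$, a class $\alpha\in A^0(Y,\HH^\bullet)$ of degree $d$ has an iterated residue $\partial_Z\alpha\in\HH^{d-j}(k_0(Z))$. It depends in an alternating way on the order of the $j$ divisors through $Z$. It is unramified away from the smaller strata, and its residue along a stratum $Z'$ of codimension one in $Z$ is $\pm\partial_{Z'}\alpha$ \cite{Ro}.

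\begin{lemma}\label{strata}
Let $g\leq5$. For all but finitely many $p$, a $G$-invariant class $\alpha\in A^0(Y,\HH^\bullet)$ of degree $d$ vanishes as soon as $\partial_Z\alpha=0$ for every stratum $Z$ of codimension $d$.
\end{lemma}

\begin{proof}
We first check that each quotient $Z/G_Z$ is unirational. Let $\mathscr{X}_h^t$ be the $t$-th fibre power of the universal abelian variety over $\mathscr{A}_h$. The stratum $Z$ belongs to a cone whose interior consists of matrices of some rank $t$; put $h=g-t$. In the corresponding parabolic subgroup of $\Gamma$, the factor $\Sp_{2h}(\Z)$ and the unipotent radical act trivially on the cone. So $Z/G_Z$ is dominated by a torsor over $\mathscr{X}_h^t$ under a split torus, and the torus is trivial if $t\leq1$ \cite[IV.5.7]{FC}.

For $h=0$ this torsor is a torus. For $h=1,2,3$ consider, respectively, plane cubics, curves of bidegree $(2,3)$ on $\mathbb{P}^1\times\mathbb{P}^1$, and plane quartics, with $ht+1$ marked points. The linear systems have dimensions $9,11,14$, while $ht+1\leq7$. So these pointed curves are parametrized by a rational variety. It dominates $\mathscr{X}_h^t$ through the Abel--Jacobi map, and the pullback of the torsor to it is rational. The remaining cases are the coarse spaces of $\mathscr{A}_4$, $\mathscr{A}_5$ and $\mathscr{X}_4^1$. They are unirational by \cite{Cl}, \cite{Do} and \cite{Ve}.

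For each of the finitely many strata, fix a generically finite dominant rational map from a projective space to $Z/G_Z$. Exclude the primes dividing $|G|$ or the degree of one of these maps. Projective space has no unramified cohomology in positive degree. By restriction and corestriction, neither does $k_0(Z/G_Z)$. By the same argument, $Z$ has no nonzero $G_Z$-invariant unramified class of positive degree.

Now let $\alpha\neq0$, and choose a stratum $Z$ of maximal codimension with $\partial_Z\alpha\neq0$. This residue is $G_Z$-invariant and unramified on the smooth projective variety $Z$. So it has degree zero, and $Z$ has codimension $d$.
\end{proof}

Each cone $\varphi\in\Sigma$ gives a stratum $Z_\varphi$ of codimension $\dim\varphi$ that meets the fibre over the standard cusp. Every stratum is a $G$-translate of one of these.

\begin{lemma}\label{walls}
Let $\alpha\in A^0(Y,\HH^\bullet)$ be $G$-invariant of degree $d$, with $1\leq d\leq N$. There is a unique alternating $d$-form $v$ on $U/pU$ such that
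$$\partial_{Z_\varphi}\alpha=v(u_1,\ldots,u_d)$$
for each $d$-dimensional cone $\varphi\in\Sigma$ with ordered primitive generators $u_1,\ldots,u_d$. This form is $\GL_g(\Z)$-invariant.
\end{lemma}

\begin{proof}
The generators of an $N$-dimensional cone $\sigma$ are a basis of $U$. So the formula, imposed on the faces of $\sigma$, defines a unique form $v_\sigma$. Any two $N$-dimensional cones are joined by a chain in which consecutive cones share a wall, and such walls contain positive definite matrices. It suffices to show that $v_\sigma=v_{\sigma'}$ when $\sigma$ and $\sigma'$ share a wall $\omega$.

Let $u_1,\ldots,u_{N-1}$ generate $\omega$, and let $u$ and $u'$ be the remaining generators of $\sigma$ and $\sigma'$. The stratum $Z_\omega$ is a projective line, along which $X$ is formally the toric variety of $\Sigma$. Hence we have the wall relation
$$u+u'+\sum_i b_iu_i=0,$$
where $b_i$ is the degree on $Z_\omega$ of the boundary divisor of $u_i$.

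The two forms agree on the span of the $u_i$. Let $\mathbf{u}$ be a tuple of $d-1$ distinct $u_i$, generating a face $\varphi$ of $\omega$. The class $\partial_{Z_\varphi}\alpha$ has degree one, so it is represented by a rational function on $Z_\varphi$. Modulo $p$, the divisor of this function is supported on the smaller strata, and its multiplicities are the $d$-fold residues of $\alpha$. This divisor has degree zero on the curve $Z_\omega\subset Z_\varphi$, which means that
$$v_\sigma(\mathbf{u},u)+v_{\sigma'}(\mathbf{u},u')+\sum_ib_i\,v_\sigma(\mathbf{u},u_i)=0 .$$
Comparing with the wall relation gives $v_{\sigma'}(\mathbf{u},u')=v_\sigma(\mathbf{u},u')$. So $v_\sigma=v_{\sigma'}$.

Finally, $\GL_g(\Z)\subset\Gamma$ acts on $X$ through $G$, and permutes the strata $Z_\varphi$ as it permutes the cones. It fixes $\alpha$, so by uniqueness it fixes $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
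If $p$ does not divide $|G|$, pullback embeds $\Inv^\bullet(\Ag)=A^0_G(Y,\HH^\bullet)$ in $A^0(Y,\HH^\bullet)^G$. Indeed, its composite with pushforward is multiplication by $|G|$. By Lemmas \ref{strata} and \ref{walls}, for almost all $p$ and every $d>0$ the space $\Inv^d(\Ag)$ embeds in the space of $\GL_g(\Z)$-invariant alternating $d$-forms on $U/pU$.

These forms are the solutions of a finite system of integral linear equations. So for almost all $p$ their dimension is the same as over $\C$. As $\mathrm{SL}_g(\Z)$ is Zariski dense in $\mathrm{SL}_g$, we are led to look for $\mathrm{SL}_g$-invariants in $\bigwedge^d\Sym^2\C^g$.

The irreducible constituents of $\bigwedge^\bullet\Sym^2\C^g$ have the diagrams with Frobenius symbol $(a_1+1,\ldots,a_l+1\mid a_1,\ldots,a_l)$ \cite[I.5, Ex.~9]{Ma}. In a non-empty such diagram the first row is one box longer than the first column. So the only one that is a rectangle with $g$ rows has $g+1$ columns. It occurs for $d=N$, where $\GL_g$ acts by $\det^{g+1}$.

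Hence, for almost all $p$, there are no invariants of positive degree if $g$ is even. If $g$ is odd they lie in degree $N$ and form a space of dimension at most one. For $g=3,5$ this dimension is one, by Theorem \ref{top}. For $g=1$ we have $\Inv^1(\mathscr{A}_1)=\operatorname{Hom}(\mathrm{SL}_2(\Z),\Z/p)$, which is zero for $p>3$.
\end{proof}

\end{document}
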